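# A Locally Weighted QITE Algorithm with Guaranteed Ground-State Probability for Combinatorial Optimization Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum imaginary time evolution (QITE) converges to the ground state of a combinatorial optimization problem, but its fixed-depth versions lose this guarantee. The adaptive weighted QITE-VQE (AWQV) algorithm reaches high ground-state probabilities on small MaxCut instances. However, the evidence is numerical, and the probability is nearly zero on some weighted graphs. We propose a locally weighted QITE (LWQ) algorithm, which needs no training and gives each qubit its own imaginary time step. On every triangle-free graph with $n$ vertices, with any degrees and any real weights, one shot of LWQ returns an exact maximum cut with probability at least $2^{-0.982n}$. If each edge lies in at most $t$ triangles, the probability is $2^{-n+\Omega(n/(t+1))}$. It is $2^{-n+\Omega(n)}$ on regular spectral expanders and, with high probability, on any graph with sufficiently random weights. For integer weights, one linear-depth layer of the AWQV gate set achieves these gains in the exponent up to a squared logarithmic factor.

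## I. Introduction

Combinatorial optimization (CO) is a standard application of the variational quantum eigensolver (VQE) [1]. A circuit is prepared and measured repeatedly, and the best outcome is kept. When an exact optimum is required, the cost is governed by the ground-state probability $p_{\rm gs}$, since about $1/p_{\rm gs}$ shots are needed. A good approximation ratio does not ensure a useful $p_{\rm gs}$, because the state may concentrate on a low excited level.

QITE [2] avoids such traps at the price of deep circuits, and compressed QITE (cQITE) [3] fixes the depth but accumulates errors. Xie et al. [4] combine cQITE updates with VQE gradients in AWQV. In their simulations, AWQV keeps $p_{\rm gs}$ above $0.1$ on 3-regular graphs with up to 24 vertices. It also misses the optimum less often than the Goemans–Williamson (GW) algorithm [5] on 16-vertex weighted Erdős–Rényi graphs. However, no bound on $p_{\rm gs}$ is proved, and several weighted instances have $p_{\rm gs}$ close to zero. The guarantees proved for related circuits [6] concern the approximation ratio.

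The success probability of one polynomial-time trial is also studied in classical complexity [7]. A probability $2^{-(1-s)n}$ gives an exact polynomial-space algorithm with saving $s$. For MaxCut of degree $d$, Golovnev and Kutzkov [8] and Hastings [9] obtain polynomial-space savings of order $(\log d)/d$, which vanish as $d$ grows. Kutzkov [10] recently obtained constant savings for regular expanders, block models, and biased or semirandom formulas. Swernofsky and Xu [11] did so for constraints with uniformly random signs, and asked about biased signs. These last two works use branching and pruning, and do not give single-shot bounds. The short-path algorithm [12] and its classical counterpart [13] give constant savings when near-optimal solutions are exponentially rare. To our knowledge, no constant saving was known for all triangle-free graphs, either per shot or in polynomial space.

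In this work, we propose the **L**ocally **W**eighted **Q**ITE (LWQ) algorithm and bound its ground-state probability on every instance. The gain depends on the number of triangles per edge rather than on the degree. AWQV uses one weight for the whole circuit, whereas LWQ assigns each vertex a scale that balances its couplings. It also adds a small random field, which lets us treat optima whose local fields vanish almost everywhere. Alternating LWQ shots with AWQV shots adds our guarantee to AWQV and at most doubles the shot count.

Several ingredients come from earlier work. We use the causal ordering of $ZY$ gates from [6], and the estimation of local fields from a random subset as in [14], [15]. Rescaling local optimality conditions appears in [10], [11], and tilting an algorithm's randomness in the analysis appears in [16]. The comparison cuts follow [17]–[19]. The new steps are the balanced scales and the fixed-point argument of Appendix A.

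Section II gives the background, and Section III describes LWQ. Section IV states the guarantees, and Section V concludes with their limitations. The longer proofs are in the appendices.

## II. Preliminaries

### A. MaxCut

We maximize
$$Q(x)=x^{\mathsf T}Jx+2b^{\mathsf T}x,\qquad x\in\{\pm1\}^n,$$
where $J$ is real and symmetric with zero diagonal. The graph of the instance has an edge $jk$ whenever $J_{jk}\ne0$. MaxCut with weights $w$ is the case $J=-w$, $b=0$, in which the cut value is $Q/4$ plus a constant. All our results allow arbitrary $b$, so they apply to quadratic unconstrained binary optimization.

The Hamiltonian is $H=-Q(Z_1,\dots,Z_n)$, and $f(x)=Jx+b$ is the vector of local fields. We write $\|\cdot\|_*$ for the sum of the singular values of a matrix.

### B. Variational quantum eigensolver

The P2A-ZY ansatz of [4] acts on $|+\rangle^{\otimes n}$. It has one $R_Y$ rotation per qubit and one rotation $e^{-i\theta Z_kY_j/2}$ per pair of qubits. We use these gates with an instance-dependent orientation and schedule, in place of the round-robin schedule of [4].

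### C. Quantum imaginary time evolution

For one qubit in a field $a$, imaginary time evolution is exactly a rotation:
$$\frac{e^{aZ/2}|+\rangle}{\|e^{aZ/2}|+\rangle\|}=e^{i\varphi Y/2}|+\rangle,\qquad \langle Z\rangle=\sin\varphi=\tanh a. \tag{1}$$
The exact angle saturates as $a$ grows. An angle linear in $a$, which is what a layer of $ZY$ gates provides, eventually overshoots. We treat both cases.

## III. Locally weighted QITE

A vector of scales $\rho\in[0,\infty)^n$ is *admissible* if the set $I=\{j:\rho_j=0\}$ spans no edge and every row of
$$N_{jk}=\frac{J_{jk}}{\max(\rho_j,\rho_k)}$$
has Euclidean norm at most 1. We read $0/0$ as $0$.

**Lemma 1 (balanced scales).** *Let $m$ be symmetric with zero diagonal and $m_{jk}\ge|J_{jk}|$. From $m$ alone, $O(n^2)$ arithmetic operations give admissible scales such that $B_{jk}=m_{jk}/\max(\rho_j,\rho_k)$ satisfies $\sum_kB_{jk}^2\le1$, with equality for $j\notin I$. If $m$ is integral, every nonzero scale is at least 1.*

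*Proof.* Lower a level $\lambda$ from $\infty$ towards $0$, starting with all vertices active. The load of an active vertex $j$ is
$$\sum_{k\text{ stopped}}m_{jk}^2/\rho_k^2+\sum_{k\text{ active}}m_{jk}^2/\lambda^2 .$$
It is continuous, and it does not decrease as $\lambda$ falls. When it reaches 1, stop $j$ and set $\rho_j=\lambda$. At that moment the load equals $\sum_kB_{jk}^2$.

Vertices that never stop receive $\rho_j=0$. No two of them have $m_{jk}>0$, since their loads would diverge. Just before $j$ stops, some active $k$ has $m_{jk}>0$, and so $\rho_j\ge m_{jk}$. There are at most $n$ stopping events, and each is found and processed in $O(n)$ operations. ∎

Number the vertices so that $\rho_1\ge\dots\ge\rho_n$. LWQ has parameters $\gamma,\beta\in(0,1]$ and imaginary time $\tau=2\beta\gamma/23$. Before each shot it draws a set $P$ containing each vertex independently with probability $1/4$. It also draws independent Gaussians $g_k\sim\mathcal N(0,4/\beta)$. For $j\notin I$, the weighted field is
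$$A_j(x)=\tau\Bigg[\frac{2b_j}{\rho_j}+\sum_{k<j}\Big(\frac{2J_{jk}}{\rho_j}-N_{jk}\Big)x_k+4\!\!\sum_{k>j,\;k\in P}\!\!N_{jk}x_k+\sum_kN_{jk}g_k\Bigg]. \tag{2}$$
Earlier spins enter exactly, and later spins are estimated from the sample $P$. Qubit $j$ is then rotated by an angle $\varphi_j$, for which we consider two choices.

**LWQ(exact)** follows (1). It takes $\beta=1$ and $\varphi_j=\arcsin\tanh A_j$. For $j\in I$ it uses $A_j=2\operatorname{sgn}f_j(x)$, with $\operatorname{sgn}0=1$. Reversible arithmetic implements it as a polynomial-size circuit.

**LWQ(P2A-ZY)** uses linear angles $\varphi_j=\omega_jA_j$. It applies when $J$ and $b$ are integral and every nonzero scale is at least 1. For $j\in I$ it uses $A_j=4f_j(x)+2$. With $\Delta=\max_j(|b_j|+\sum_k|J_{jk}|)\ge1$, it takes
$$\omega_0=\Big(\frac{\gamma^2}{10^5\Delta}\Big)^2,\qquad \beta=\frac1{2\ln(1/\omega_0)}. \tag{3}$$
The frequencies $\omega_j$ are independent. Each has density $\beta/\sinh(\pi\omega/2)$ on $[\omega_0,\infty)$, with the remaining probability at $0$.

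**Algorithm 1: one shot of LWQ**

1. Draw $P$ and $g$, and also $\omega$ in the P2A-ZY version.
2. Prepare $|+\rangle^{\otimes n}$.
3. For each $j\notin P$ in increasing order, apply $\exp\big(i\varphi_j(Z)Y_j/2\big)$.
4. Measure in the computational basis and return the outcome.

The angle $\varphi_j$ involves only qubits that lie in $P$ or precede $j$. These qubits are never rotated afterwards, and qubit $j$ is still in $|+\rangle$ when its turn comes. Hence, given the draws, the outcome $x$ has probability
$$2^{-n}\prod_{j\notin P}\big(1+x_j\sin\varphi_j(x)\big). \tag{4}$$

In the P2A-ZY version, step 3 factors into $R_Y$ gates and at most one $ZY$ gate per edge. To schedule them, list $P$ first and the other vertices in order. Apply the $R_Y$ gates first, and apply the gate between positions $p$ and $q$ at time $p+q$. Simultaneous gates are disjoint, and each qubit is a target before it is a control. The depth is therefore at most $2n$, with no ancillas.

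## IV. Analytical Results

### A. Evaluation metrics

Let $\bar p_{\rm gs}$ be the probability that one shot returns a maximizer of $Q$, including the draws in step 1. The expected number of shots needed is $1/\bar p_{\rm gs}$. We state the bounds for exact arithmetic. For rational input, polynomially many bits reproduce the output law within total variation $4^{-n}$, which changes each bound by a factor of at least $1-2^{-n}$.

The bounds use one parameter of the normalized couplings:
$$\kappa=|I|+\max_y\sum_{j,k}N_{jk}\,\mathbb E[y_jy_k]. \tag{5}$$
The maximum is over mean-zero random vectors $y\in\{\pm1\}^n$ that satisfy
$$\sum_k\big|N_{jk}\,\mathbb E[y_jy_k]\big|\le1\quad\text{for every }j. \tag{6}$$
The algorithm needs only a lower bound on $\kappa$, and it never constructs $y$.

**Theorem 1.** *For any instance, any admissible scales and any $\gamma\in(0,1]$ with $\gamma n\le\kappa$, the following hold.*

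*(a) LWQ(exact) has $\bar p_{\rm gs}\ge2^{-n}\exp(\gamma^2n/31)$.*

*(b) Whenever it applies, LWQ(P2A-ZY) has*
$$\bar p_{\rm gs}\ge2^{-n}\exp\Big(\frac{\gamma^2n}{496\ln^2(10^5\Delta/\gamma^2)}\Big).$$

**Lemma 2.** *(i) For any admissible scales, $\kappa\ge|I|+\|N\|_*/4$.*

*(ii) Suppose that each edge lies in at most $t$ triangles, and take the balanced scales for $m_{jk}=|J_{jk}|$. Then $\kappa\ge n/(4+4\sqrt t)$. If $t=0$, then $\kappa\ge2n/\pi$.*

Theorem 1 is proved in Appendices A and B, and Lemma 2 in Appendix C.

### B. MaxCut on unweighted graphs

The first application uses only the gates of AWQV.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. On every unweighted graph of maximum degree $d\ge1$ with at most $t$ triangles per edge, LWQ(P2A-ZY) has*
$$\bar p_{\rm gs}\ge2^{-n}\exp\Big(\frac{c\,n}{(t+1)\ln^2(2d)}\Big).$$

*Proof.* Use Theorem 1(b) and Lemma 2(ii), with $\Delta=d$ and $t<d$. ∎

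For bounded $t$, the saving is of order $1/\log^2d$, compared with $(\log d)/d$ in [8], [9]. This covers random regular graphs of fixed degree, which have $t\le1$ with high probability.

Graphs with many triangles can be handled through their spectrum. Let the graph be $d$-regular, and let all adjacency eigenvalues other than the top one have modulus at most $\lambda$. The scales $\rho_j=\sqrt d$ are admissible. The squares of those eigenvalues sum to $nd-d^2$, so $\|N\|_*\ge(nd-d^2)/(\lambda\sqrt d)$. By Lemma 2(i), Theorem 1 holds with
$$\gamma=\frac{(1-d/n)\sqrt d}{4\lambda}.$$
This gives a single-shot version of the constant saving for expanders in [10], where $\lambda=O(\sqrt d)$ and $d\le(1-\varepsilon)n$.

### C. MaxCut on weighted graphs

With the exact rotation, the bound depends on neither the degrees nor the weights.

**Theorem 3.** *On every real-weighted graph with at most $t$ triangles per edge, LWQ(exact) has*
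$$\bar p_{\rm gs}\ge2^{-n}\exp\Big(\frac{n}{992(t+1)}\Big).$$
*On every real-weighted triangle-free graph, it has $\bar p_{\rm gs}\ge2^{-0.982n}$.*

*Proof.* Use Theorem 1(a), Lemma 2(ii) and $(1+\sqrt t)^2\le2(t+1)$. For $t=0$, note that $(2/\pi)^2/(31\ln2)>0.018$. ∎

Repetition therefore solves weighted triangle-free instances with bounded error in time $O^*(2^{0.982n})$ and polynomial space. Amplitude amplification with minimum finding [20] reduces the time to $O^*(2^{0.491n})$, without quantum random-access memory. Here $O^*$ hides factors polynomial in the input length.

If the weights contain some randomness, no condition on the graph is needed.

**Theorem 4.** *Fix $m$ as in Lemma 1 and $\sigma\in(0,1]$. Let the couplings $J_{jk}$, $j<k$, be independent, with*
$$|J_{jk}|\le m_{jk},\qquad \mathbb E|J_{jk}-J'_{jk}|\ge\sigma m_{jk},$$
*where $J'$ is an independent copy of $J$. With probability $1-O(e^{-c\sigma^2n})$ for an absolute $c>0$, the balanced scales for $m$ give $\kappa\ge\sigma n/12$. On this event, LWQ(exact) has $\bar p_{\rm gs}\ge2^{-n}\exp(\sigma^2n/4464)$ for every $b$.*

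The proof is in Appendix D. We note three examples.

- For independent symmetric weights on any graph, condition on the magnitudes and take $m_{jk}=|J_{jk}|$ and $\sigma=1$. This includes Gaussian-weighted Erdős–Rényi graphs of every density.
- If each sign of an adversarial instance is flipped with probability $q\in(0,1)$, then $\sigma=4q(1-q)$. This answers the biased-sign question of [11] for quadratic objectives with one term per pair.
- For the unweighted random graph $G(n,p)$, take $m_{jk}=1$ and $\sigma=2p(1-p)$.

GW has no such guarantee at any sampling budget. Take $w_{12}=8$, $w_{13}=w_{14}=w_{23}=w_{24}=4$ and $w_{34}=1$. For unit vectors $v_j$, write $s=v_1+v_2$ and $s'=v_3+v_4$. Then
$$\sum_{j<k}w_{jk}\,v_j\cdot v_k=\|2s+s'\|^2-\tfrac12\|s'\|^2-9 .$$
Every vector minimizer has $\|s'\|=2$, so no hyperplane separates vertices 3 and 4. Over spins, the minimum requires $s=s'=0$, so every maximum cut separates them. Thus GW never succeeds on disjoint copies of this graph, while Theorem 3 applies with $t=2$.

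## V. Conclusion

We have replaced the numerical evidence on ground-state probability in [4] with bounds that hold at every size. The main one is an exponential gain over uniform sampling on all weighted triangle-free graphs.

The result has four limitations. First, the constants are small, and we report no simulations. At the sizes studied in [4], the reported AWQV values are typically far above our bounds. Second, (4) can be sampled classically, so we claim no quantum advantage beyond amplitude amplification. Third, our bounds concern single shots and polynomial space. Williams's algorithm [21] is faster with exponential space, and very sparse instances have faster algorithms as well (see [10]). Fourth, a constant saving on all weighted graphs would also give one for number partitioning, through $w_{jk}=s_js_k$, and we know no polynomial-time sampler that achieves this.

It remains open whether the logarithmic loss in Theorem 1(b) is necessary for a single $ZY$ layer.

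## Appendix

### A. Proof of Theorem 1(a)

We keep $\beta$ general, since Appendix B reuses the argument. Let $x$ be a maximizer with the largest number of entries $+1$, and write $f=f(x)$. Single flips show that $x_jf_j\ge0$, and that $x_j=1$ whenever $f_j=0$. In both versions of LWQ, therefore,
$$x_jA_j(x)\ge2\qquad(j\in I). \tag{7}$$

**Step 1: a weighted optimality condition.** For $\xi\in\mathbb R^n$ vanishing on $I$, define
$$D(\xi)=2\sum_{j\notin I}\frac{\xi_jf_j}{\rho_j}-\xi^{\mathsf T}N\xi .$$
We claim that
$$D(\xi)\ge0\quad\text{whenever }x-\xi\in[-1,1]^n. \tag{8}$$
For $\lambda>0$, let $\xi^\lambda$ keep the coordinates of $\xi$ with $\rho_j\le\lambda$ and set the others to zero. Then $x-\xi^\lambda\in[-1,1]^n$. Since $Q$ is multilinear, $x$ maximizes it over this cube, so
$$0\le Q(x)-Q(x-\xi^\lambda)=2f^{\mathsf T}\xi^\lambda-(\xi^\lambda)^{\mathsf T}J\xi^\lambda .$$
Integrate against $\lambda^{-2}d\lambda$ on $(0,\infty)$. The linear terms acquire the factor $1/\rho_j$, and the quadratic terms acquire $1/\max(\rho_j,\rho_k)$. This gives (8).

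**Step 2: a fixed point.** By Brouwer's theorem, there is $z\in[-1,1]^n$ with $z_j=x_j$ for $j\in I$ and
$$z_j=\tanh v_j,\qquad v_j=\tau\Big[\frac{2f_j}{\rho_j}-\big(N(x-z)\big)_j\Big]\qquad(j\notin I).$$
Put $u=x-z$. Then $u$ vanishes on $I$, and
$$\sum_{j\notin I}u_jv_j=\tau D(u). \tag{9}$$

Let $y$ attain the maximum in (5), and set $\delta_j=(1-|z_j|)y_j$. Then $\delta$ has mean zero and vanishes on $I$, and $z+\delta\in[-1,1]^n$. Applying (8) to $u-\delta$ and averaging gives $D(u)\ge\mathbb E[\delta^{\mathsf T}N\delta]$. Now use (6) and the inequality $|(1-|z_j|)(1-|z_k|)-1|\le|z_j|+|z_k|$ to obtain
$$D(u)\ge\kappa-|I|-2\sum_j|z_j|. \tag{10}$$

**Step 3: a change of measure.** Let $\tilde{\mathbb E}$ denote expectation when $g$ has mean $z$, with its covariance and the law of $P$ unchanged. The relative entropy of this law with respect to the original one is $\beta\|z\|^2/8$. By Jensen's inequality, every positive function $L(P,g)$ satisfies
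$$\ln\mathbb EL\ge\tilde{\mathbb E}\ln L-\beta\|z\|^2/8. \tag{11}$$
We will bound
$$S=\tilde{\mathbb E}\sum_{j\notin P}\ln\big(1+\beta x_j\tanh A_j(x)\big)-\beta\|z\|^2/8 .$$

Let $G(a)=\ln(1+\tanh a)=a-\ln\cosh a$. This function is increasing, and $G''\ge-1$. Concavity of the logarithm gives $\ln(1+\beta\tanh a)\ge\beta G(a)$. Also, $A_j$ is independent of the event $j\in P$. Hence
$$\frac{4S}{3\beta}\ge\sum_j\tilde{\mathbb E}\,G(x_jA_j)-\frac{\|z\|^2}{6}. \tag{12}$$

Fix $j\notin I$. For $k>j$ we have $N_{jk}=J_{jk}/\rho_j=2J_{jk}/\rho_j-N_{jk}$. Therefore (2) gives
$$\tilde{\mathbb E}A_j=v_j,\qquad \operatorname{Var}A_j=\tau^2\Big(3\sum_{k>j}N_{jk}^2+\frac4\beta\sum_kN_{jk}^2\Big).$$
These variances sum to at most $\tau^2n(3/2+4/\beta)$. Since $G''\ge-1$,
$$\tilde{\mathbb E}\,G(x_jA_j)\ge G(x_jv_j)-\tfrac12\operatorname{Var}A_j .$$

Because $z_j=\tanh v_j$, the concave function $a\mapsto z_ja-\ln\cosh a$ is maximized at $v_j$. Its value at $a=z_j$ is at least $z_j^2/2$. Thus
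$$G(x_jv_j)=u_jv_j+z_jv_j-\ln\cosh v_j\ge u_jv_j+z_j^2/2. \tag{13}$$

**Step 4: summation.** Insert (7), (9), (10), (13) and the variance bound into (12). Since $|z_j|=1$ on $I$, we obtain
$$\frac{4S}{3\beta}\ge\tau\kappa+\sum_{j\notin I}\Big(\frac{z_j^2}3-2\tau|z_j|\Big)+|I|\Big(G(2)-\frac16-3\tau\Big)-\tau^2n\Big(\frac34+\frac2\beta\Big).$$
Each term of the sum is at least $-3\tau^2$. The coefficient of $|I|$ is positive, because $G(2)>0.67$ and $\tau\le2/23$. Using $\beta\le1$, $\kappa\ge\gamma n$ and $\tau=2\beta\gamma/23$,
$$S\ge\frac{3\beta}4\Big(\tau\gamma n-\frac{23\tau^2n}{4\beta}\Big)=\frac3{92}\beta^2\gamma^2n. \tag{14}$$
For $\beta=1$, (4) and (11) give $\ln(2^n\bar p_{\rm gs})\ge S\ge\gamma^2n/31$. ∎

### B. Proof of Theorem 1(b)

We use the identity [22, 3.981.1]
$$\tanh a=\int_0^\infty\frac{\sin(\omega a)}{\sinh(\pi\omega/2)}\,d\omega .$$
By (3), $\omega_0\le10^{-10}$, and hence $\sqrt{\omega_0}\le\beta\le1/2$. The probability that $\omega_j\neq0$ is
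$$\frac{2\beta}\pi\ln\coth\frac{\pi\omega_0}4\le\frac{2\beta}\pi\ln\Big(1+\frac4{\pi\omega_0}\Big)\le\beta\ln\frac1{\omega_0}=\frac12 .$$
So the frequency law is well defined. Its response $\psi(a)=\mathbb E\sin(\omega_ja)$ satisfies
$$|\psi(a)|\le\tfrac12,\qquad|\psi(a)-\beta\tanh a|\le\tfrac2\pi\beta\omega_0|a| .$$

Averaging (4) over the independent frequencies replaces $\sin\varphi_j$ by $\psi(A_j)$. The logarithm is 2-Lipschitz on $[1/2,\infty)$, so (11) gives
$$\ln(2^n\bar p_{\rm gs})\ge S-\frac4\pi\beta\omega_0\sum_j\tilde{\mathbb E}|A_j| .$$

For $j\notin I$ we have $\rho_j\ge1$. The first three terms in the bracket of (2) then have total modulus at most $4\Delta$. Under the tilted law, the last term has mean at most $\Delta$ in modulus and standard deviation at most $2/\sqrt\beta$. Thus $\tilde{\mathbb E}|A_j|\le\tau(5\Delta+2/\sqrt\beta)\le6\Delta$. For $j\in I$, we have $|A_j|\le4\Delta+2\le6\Delta$.

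Since $\omega_0\le\beta\sqrt{\omega_0}$, the total loss is at most
$$8\beta\omega_0\Delta n\le8\cdot10^{-5}\,\beta^2\gamma^2n .$$
As $3/92-8\cdot10^{-5}>1/31$, (14) gives $\ln(2^n\bar p_{\rm gs})\ge\beta^2\gamma^2n/31$. Substituting $\beta=1/(4\ln(10^5\Delta/\gamma^2))$ completes the proof. ∎

### C. Proof of Lemma 2

In both parts, $y$ is the sign vector of a centered Gaussian vector with correlation matrix $\Sigma$. Then $\mathbb E[y_jy_k]=\frac2\pi\arcsin\Sigma_{jk}$.

**(i)** We use Krivine's construction [19]. Let $\Pi$ project onto the positive eigenspaces of $N$, and put $\Gamma=\frac12(\Pi-\operatorname{diag}\Pi)$. This matrix has zero diagonal and operator norm at most $1/2$.

The operator norm is submultiplicative under entrywise products. The entrywise sine of $\pi\Gamma/2$ therefore has norm at most $\sinh(\pi/4)<1$. Adding the identity gives a correlation matrix $\Sigma$ for which $\mathbb E[y_jy_k]=\Gamma_{jk}$ when $j\ne k$.

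Condition (6) follows from Cauchy–Schwarz. Since $N$ has zero diagonal,
$$\sum_{j,k}N_{jk}\Gamma_{jk}=\tfrac12\operatorname{tr}(N\Pi)=\tfrac14\|N\|_* .$$

**(ii)** We adapt the vectors of [18]. Let $\mu_j=\sum_kN_{jk}^2\le1$. By Lemma 1, $\sum_j\mu_j\ge n-|I|$. Applying Cauchy–Schwarz over the triangles $jkl$ at $j$,
$$\sum_k|N_{jk}|\,|(N^2)_{jk}|\le(t\mu_j)^{1/2}\Big(\sum_lN_{jl}^2\mu_l\Big)^{1/2}\le\sqrt t\,\mu_j. \tag{15}$$

Put $\varepsilon=1/(1+\sqrt t)$, so that $\varepsilon\sqrt t=1-\varepsilon$. The matrix $(\mathbb 1+\varepsilon N)^2/(1+\varepsilon^2)$ is positive semidefinite, and its diagonal entries are at most 1. Raising them to 1 gives a correlation matrix with
$$\Sigma_{jk}=\frac{2\varepsilon N_{jk}+\varepsilon^2(N^2)_{jk}}{1+\varepsilon^2}\qquad(j\ne k).$$

Since $|\frac2\pi\arcsin s|\le|s|$, (15) bounds the left side of (6) by $(3\varepsilon-\varepsilon^2)/(1+\varepsilon^2)$. This is at most 1, because $t$ is an integer and hence $\varepsilon=1$ or $\varepsilon\le1/2$.

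For $s\in[-1,1]$ we have $\frac2\pi\arcsin s\ge\min(2s/\pi,s)$, and the right side is 1-Lipschitz. Applying this to $s=\operatorname{sgn}(N_{jk})\Sigma_{jk}$ gives
$$N_{jk}\,\mathbb E[y_jy_k]\ge\frac{\frac4\pi\varepsilon N_{jk}^2-\varepsilon^2|N_{jk}||(N^2)_{jk}|}{1+\varepsilon^2}.$$
Summing and using (15),
$$\kappa\ge|I|+\frac{\varepsilon(4/\pi-1+\varepsilon)}{1+\varepsilon^2}\,(n-|I|).$$
The coefficient is at least $\varepsilon/4$, and it equals $2/\pi$ when $t=0$. Both values are below 1, so the claims follow. ∎

### D. Proof of Theorem 4

The scales, the set $I$ and the matrix $B$ depend only on $m$. Let $F=\sum_{j,k}B_{jk}^2\ge n-|I|$. Let $R$ be the symmetric matrix obtained by giving the entries of $B$ above the diagonal independent uniform signs.

Let $N'$ be an independent copy of $N$. The entries of $N-N'$ above the diagonal are independent and symmetric, with mean modulus at least $\sigma B_{jk}$. We apply the triangle inequality, then Jensen's inequality over the moduli, and then the contraction principle [23]. The last states that shrinking the coefficients of a sum with independent uniform signs cannot increase its expected norm. This gives
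$$\mathbb E\|N\|_*\ge\tfrac12\mathbb E\|N-N'\|_*\ge\tfrac\sigma2\,\mathbb E\|R\|_* .$$

A closed walk of length four contributes to $\mathbb E\operatorname{tr}R^4$ only if two opposite vertices coincide. Hence
$$\mathbb E\operatorname{tr}R^4\le2\sum_j\Big(\sum_kB_{jk}^2\Big)^2\le2F .$$
Hölder's inequality gives $F\le(\mathbb E\|R\|_*)^{2/3}(2F)^{1/3}$, so $\mathbb E\|R\|_*\ge F/\sqrt2$. Therefore
$$|I|+\tfrac14\mathbb E\|N\|_*\ge\frac{\sigma n}{8\sqrt2}.$$

The norm $\|N\|_*$ is a convex function of the independent variables $J_{jk}/m_{jk}\in[-1,1]$, taken over $j<k$ with $m_{jk}>0$. It is $2\sqrt n$-Lipschitz. To see this, write a change in $N$ as $U+U^{\mathsf T}$ with $U$ upper triangular, and use $\|U\|_*\le\sqrt n\|U\|_F$ and $B_{jk}\le1$.

By Talagrand's inequality [24], a convex $L$-Lipschitz function of such variables deviates from its mean by $s$ with probability at most $Ce^{-c's^2/L^2}$, for absolute constants $C,c'>0$. Since $8\sqrt2<12$, Lemma 2(i) gives $\kappa\ge\sigma n/12$ except with probability $O(e^{-c\sigma^2n})$. This event does not involve $b$, and Theorem 1(a) completes the proof. ∎
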